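\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Wop}{\mathbf{W}}
\newcommand{\Gop}{\mathbf{G}}
\newcommand{\Zop}{\mathbf{Z}}
\newcommand{\bg}{\mathfrak{s}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Relativistic Toda chains at roots of unity]{Relativistic Toda chains of arbitrary Lie type at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the open quantum relativistic Toda chain of any root system, in its cyclic representations at any root of unity. For almost all values of the central parameters, a full basis of eigenvectors is given by a convergent product of modified $Q$-operators, taken along the B\"acklund trajectory of the classical counterpart. For the other values the eigenvectors are limits of these. This carries to all Lie types the link between quantum eigenvectors and classical B\"acklund transformations found by Pakuliak and Sergeev in type $A$. We also obtain, for all values of the parameters, the Jordan structure of the open chains and complete spectral equations for the closed ones.
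\end{abstract}
\maketitle

\section*{Introduction}

The relativistic Toda chain at an $N$-th root of unity was studied by Pakuliak and Sergeev \cite{PS1,PS2}. The $N$-th powers of its Weyl generators form a classical chain, and they let this chain move, in the spirit of \cite{BBR}. Following an idea of Kuznetsov and Sklyanin \cite{KS}, they expressed the eigenvectors of the monodromy element $\mathbf{b}(\lambda)$ of the homogeneous chain through a product of modified $Q$-operators, each of which covers a classical B\"acklund transformation. These vectors are the basis of separated variables. They are also the eigenvectors of the open chain of type $A$.

Explicit eigenvectors were later found for the inhomogeneous Bazhanov--Stroganov chain \cite{Iorgov,GIPS} and for the Toda chain with reflecting boundaries \cite{IRST}. Completeness in the generic periodic case is treated in \cite{GN}, and a general quantum Frobenius property at odd $N$, which covers the Toda chain of type $A$, is proved in \cite{IKTY}. In all these works the Toda chain is built from $2\times2$ Lax matrices. We know of no construction that applies to an arbitrary root system, or to any of the exceptional ones.

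Here we give such a construction, for every root system and every $N\geq2$. The main result is Proposition \ref{prop-main}. For almost every choice of the parameters, a B\"acklund trajectory leads from the given open chain to a chain without interaction. The product of modified $Q$-operators along it converges geometrically to an invertible matrix, whose columns are all the eigenvectors. Its factors have factorized matrix elements, with parameters given by solitonic tau functions. Unlike the product of \cite{PS1}, it is infinite.

On the way we solve the isospectrality problem, in Proposition \ref{prop-spectrum}. The classical integrals determine the Hamiltonians of an open chain up to simultaneous similarity, with no assumption of general position. For the closed chains of all affine types except $A_{2r}^{(2)}$, the spectrum with multiplicities is the set of solutions of $r$ polynomial equations. If the root system has two lengths and the lacing number divides $N$, the classical counterpart is of the Langlands dual type.

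For generic $q$, Toda Hamiltonians of all types go back to Etingof \cite{Etingof} and Sevostyanov \cite{Sev}. Their relation to a product of quantum dilogarithms and a Gaussian is known from the fermionic formula of \cite{FFJMM} and from quantum $Q$-systems \cite{DK}. The terms of the fermionic formula have poles at roots of unity, and our product is its cyclic replacement. Section 1 derives the Hamiltonians in a form valid at every $q\neq0$; we claim no novelty there for generic $q$. The classical map is the factorization dynamics of \cite{HKKR}.

\section{Formulation of the model}

\subsection{Weyl algebra of a root system}

Let $R$ be a reduced irreducible root system with simple roots $\alpha_1,\dots,\alpha_r$, fundamental weights $\varpi_j$, weight lattice $P$ and Weyl group $W$. The scalar product is normalized so that $d_\alpha=(\alpha,\alpha)/2$ equals $1$ for short roots.

For the \emph{open} chain put $I=\{1,\dots,r\}$. For the \emph{closed} chain put $I=\{0,\dots,r\}$ and $\alpha_0=-\theta$, where $\theta$ is the highest root or the highest short root. This gives every affine Cartan matrix except $A^{(2)}_{2r}$. For $\mu\in P$ and $n\in\Z_{\geq0}^I$ we write
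\[
d_i=d_{\alpha_i},\qquad q_i=q^{d_i},\qquad \mu_i=(\mu,\alpha_i)/d_i,\qquad \bar n=\sum_{i\in I}n_i\alpha_i .
\]

For $q\in\C^\times$ let $\A_q$ be the algebra with the basis $X^np^\mu$, where $X^n=\prod_iX_i^{n_i}$, and the relations
\begin{equation}
X_iX_j=X_jX_i,\qquad p^\mu p^\nu=p^{\mu+\nu},\qquad p^\mu X_i=q_i^{\mu_i}X_i\,p^\mu .
\end{equation}
In the closed case the monomials $X^n$ with $\bar n=0$ are the powers of one central monomial $\zeta$. In the open case we put $\zeta=0$, so that $\C[\zeta]=\C$.

For $k\geq0$ let $(X;q)_k=\prod_{j=0}^{k-1}(1-q^jX)$ and $(X;q)_{-k}=\prod_{j=1}^{k}(1-q^{-j}X)^{-1}$. The formulas
\begin{equation}\label{two-maps}
\begin{aligned}
\gamma(X^np^\mu)&=q^{(\bar n,\bar n)/2}\,X^np^{\mu+\bar n},\\
\varphi(X^np^\mu)&=X^n\prod_{i\in I}(X_i;q_i)_{\mu_i}\;p^\mu
\end{aligned}
\end{equation}
define two homomorphisms from $\A_q$ to its localization at the elements $1-q_i^kX_i$. Thus
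\begin{equation}
\Ham_q=\{h\in\A_q:\ \gamma(h)=\varphi(h)\}
\end{equation}
is a subalgebra containing $\zeta$. It will turn out to be the algebra of Hamiltonians.

\subsection{Hamiltonians}

Let $q=v^2$, with $v$ an indeterminate for the moment. Consider the quantum group over $\C(v)$ with generators $E_i,F_i,K_i^{\pm1}$, $i\in I$, and divided powers $E_i^{(k)},F_i^{(k)}$. For $1\leq j\leq r$ let $V_j$ be its $j$-th fundamental module: the irreducible module with highest weight $\varpi_j$ in the open case \cite{Lusztig}, and the level zero module $W(\varpi_j)$ of \cite[\S5]{Kashiwara} in the closed case. We use the following properties.
\begin{itemize}
\item $V_j=\bigoplus_{\mu\in P}V_{j,\mu}$ is finite dimensional, $K_i=v^{(\mu,\alpha_i)}$ on $V_{j,\mu}$, and $E_i,F_i$ shift weights by $\pm\alpha_i$.
\item The weight $\varpi_j$ has multiplicity one. All other weights are obtained from it by subtracting sums of $\alpha_1,\dots,\alpha_r$.
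\item In a suitable weight basis the divided powers have entries in $\C[v^{\pm1}]$.
\end{itemize}
By the second property the characters $\chi_j$ of the $V_j$ generate $\C[P]^W$.

Introduce
\[
\Gamma_i^+=\sum_{k\geq0}(-v^{-d_i}X_iK_i)^kF_i^{(k)}E_i^{(k)},\qquad
\Gamma_i^-=\sum_{k\geq0}(-v^{-d_i}X_iK_i)^kE_i^{(k)}F_i^{(k)},
\]
and define the Hamiltonians by
\begin{equation}\label{H}
H_j=\sum_{\mu}\tr_{V_{j,\mu}}\Bigl(\prod_{i\in I}\Gamma_i^+\Bigr)\,p^\mu .
\end{equation}
Products over $I$ are taken in increasing order. The coefficients of $H_j$ lie in $\C[v^{\pm1}]$, so $H_j$ is defined for every $q\in\C^\times$ once a square root $v$ is fixed. For $q=1$ we take $v=1$. At $X=0$ one has $H_j=\chi_j(p)$.

\begin{prop}\label{prop-inv}
$H_j\in\Ham_q$ for every $q\in\C^\times$.
\end{prop}

\begin{proof}
It suffices to work over $\C(v)$. Decompose $V_j$ into irreducible strings for the $i$-th quantum $\mathfrak{sl}_2$. Take a vector of weight $\mu$ which is $a$ steps from the top of its string and $b$ steps from the bottom, so that $\mu_i=b-a$. On it
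\[
F_i^{(k)}E_i^{(k)}=\qb{a}{k}\qb{b+k}{k},\qquad E_i^{(k)}F_i^{(k)}=\qb{b}{k}\qb{a+k}{k},
\]
with symmetric Gaussian binomials in $v^{d_i}$. Hence $\Gamma_i^+$ and $\Gamma_i^-$ act on this vector by
\[
\sum_k\frac{(q_i^{-a};q_i)_k(q_i^{b+1};q_i)_k}{(q_i;q_i)_k^2}X_i^k,\qquad
\sum_k\frac{(q_i^{a+1};q_i)_k(q_i^{-b};q_i)_k}{(q_i;q_i)_k^2}(q_i^{\mu_i}X_i)^k .
\]
Heine's transformation \cite[(III.3)]{GR},
\[
{}_2\phi_1(A,B;C;q,X)=\frac{(ABX/C;q)_\infty}{(X;q)_\infty}\,{}_2\phi_1(C/A,C/B;C;q,ABX/C),
\]
gives $\Gamma_i^-=(X_i;q_i)_{\mu_i}\Gamma_i^+$ on all of $V_{j,\mu}$. Therefore
\begin{equation}\label{phiH}
\varphi(H_j)=\sum_\mu\tr_{V_{j,\mu}}\Bigl(\prod_{i\in I}\Gamma_i^-\Bigr)\,p^\mu .
\end{equation}

Put $E^{(n)}=\prod_iE_i^{(n_i)}$, $F^{(n)}=\prod_iF_i^{(n_i)}$ and $c_n=\prod_i(-v^{-d_i})^{n_i}$. Since $E_i$ commutes with $F_{i'}$ for $i\neq i'$, the coefficient of $X^np^\mu$ in $H_j$ is $c_nv^{(\bar n,\mu)}\tr_{V_{j,\mu}}F^{(n)}E^{(n)}$. Its coefficient in $\gamma(H_j)$ is then
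\[
c_n\,v^{(\bar n,\bar n)+(\bar n,\mu-\bar n)}\tr_{V_{j,\mu-\bar n}}F^{(n)}E^{(n)}
=c_n\,v^{(\bar n,\mu)}\tr_{V_{j,\mu}}E^{(n)}F^{(n)},
\]
which is its coefficient in (\ref{phiH}).
\end{proof}

\subsection{Integrability}

Fix an injective additive function $\deg:P\to\mathbb{R}$ which is positive on $\alpha_1,\dots,\alpha_r$. For a nonzero $h=\sum_\mu h_\mu(X)p^\mu$, the \emph{top weight} is the weight $\lambda$ of largest degree with $h_\lambda\neq0$. We call $h$ \emph{monic} if $h_\lambda$ does not contain $X_1,\dots,X_r$ and has constant term $1$.

The operators $E_1,\dots,E_r$ kill $V_{j,\varpi_j}$, so $H_j$ is monic with top weight $\varpi_j$. Products of monic elements are monic. Thus for a dominant $\lambda$ the element $H^\lambda=H_1^{\lambda_1}\cdots H_r^{\lambda_r}$ is monic with top weight $\lambda$.

\begin{prop}\label{prop-alg}
For every $q\in\C^\times$, $\Ham_q$ is the commutative polynomial algebra over $\C[\zeta]$ in $H_1,\dots,H_r$. A monic element of $\Ham_q$ with top weight $\lambda$ equals $H^\lambda$ plus a combination of $H^\nu$ with $\deg\nu<\deg\lambda$.
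\end{prop}

\begin{proof}
Let $h\in\Ham_q$ have top weight $\lambda$, and put $\deg X^n=\deg\bar n$. The map $\varphi$ preserves weights, and $\gamma$ sends different monomials to different monomials. Hence all monomials of $h_\lambda$ have degree $\leq0$. For the same reason all monomials of the coefficient of $p^\lambda$ in $\gamma(h)=\varphi(h)$ have degree $\geq0$.

Write $\prod_i(X_i;q_i)_{\lambda_i}=A_+/A_-$, where $A_\pm$ collects the factors with $\pm\lambda_i>0$. These are coprime polynomials with constant term $1$. The two coefficients just considered are polynomials, so they equal $cA_-$ and $cA_+$ for a polynomial $c$. Highest degrees add under multiplication, and so do lowest degrees. It follows that $c$ is homogeneous of degree $0$ and that $A_-$ has no monomial of positive degree. In other words, $c\in\C[\zeta]$ and $\lambda$ is dominant. If $h$ is monic, then $c=1$.

Applying this also to $H^\lambda$, we see that $h-cH^\lambda$ is zero or has a lower top weight. Only finitely many dominant weights lie below a given degree. By induction the $H^\lambda$ form a $\C[\zeta]$-basis, and the second statement holds.

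It remains to show that the $H_j$ commute, and this may be done over $\C(v)$. Consider formal series $\sum_nX^na_n$ with $a_n$ rational functions of $p$. The map $\gamma$ extends to them, and $\varphi$ becomes conjugation by $\Phi=\prod_i(X_i;q_i)_\infty$. We look for series $J$ and $\Lambda$ with constant term $1$ such that
\begin{equation}\label{J}
\gamma(J)=\Phi J\Lambda
\end{equation}
and $\Lambda$ contains only powers of $\zeta$. The coefficient of $X^n$ in (\ref{J}) expresses $(q^{(\bar n,\bar n)/2}p^{\bar n}-1)J_n-\Lambda_n$ through coefficients of lower order. We solve it for $J_n$ if $\bar n\neq0$, and for $\Lambda_n$, with $J_n=0$, if $\bar n=0$.

Now $h=J^{-1}H_jJ$ satisfies $\gamma(h)=\Lambda^{-1}h\Lambda$. The part of $h$ with $\bar n\neq0$ satisfies the same equation. A term of lowest order in this part is annihilated by $q^{(\bar n,\bar n)/2}p^{\bar n}-1$, so the part vanishes. Thus the $J^{-1}H_jJ$ are functions of $\zeta$ and $p$, and they commute.
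\end{proof}

For the open chain $\Lambda=1$, and (\ref{J}) is, up to normalization, the fermionic recursion of \cite{FFJMM} for the eigenfunction of the Toda operators of \cite{Etingof,Sev}.

\subsection{Cyclic representations}

From now on $q=\omega$ is a primitive $N$-th root of unity, $N\geq2$, and $\omega_i=\omega^{d_i}$. Let $N_\alpha$ be the order of $\omega^{d_\alpha}$, and put $N_i=N_{\alpha_i}$. As in \cite{Lusztig}, define
\[
\alpha^*=N_\alpha\alpha,\qquad R^*=\{\alpha^*:\alpha\in R\}.
\]
If $N$ is prime to $d=\max d_\alpha$, then $R^*=NR$. Otherwise $d$ divides $N$ and $R^*=NR^\vee$. In both cases $R^*$ is a root system with Weyl group $W$, fundamental weights $\varpi_j^*=N_j\varpi_j$ and weight lattice
\[
P^*=\{\mu\in P:\ (\mu,R)\subset N\Z\}.
\]
For $\beta\in\Z R^*$ both $(\beta,\beta)/2$ and $(\beta,P)$ lie in $N\Z$.

The spins take values in $\Sigma=\Z R/\Z R^*$. We write $m=\sum_{i=1}^rm^i\alpha_i$ with $m^i\in\Z_{N_i}$. The quantum space $\V$ has the basis $|m\rangle$, $m\in\Sigma$, and dimension $D=N_1\cdots N_r$. Let $\Zop_i|m\rangle=|m+\alpha_i\rangle$ for $i\in I$, so that $\Zop_i^{N_i}=1$.

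Put $\T=\operatorname{Hom}(P,\C^\times)$ and $\T^*=\operatorname{Hom}(P^*,\C^\times)$. For $t\in\T$ let $t\omega^m$ be the point $\mu\mapsto t^\mu\omega^{(\mu,m)}$. These $D$ points form a fibre of the restriction $\T\to\T^*$. A \emph{background} is a pair $\bg=(x,t)\in(\C^\times)^I\times\T$. It defines the cyclic representation
\begin{equation}\label{rep}
\pi_\bg(X_i)=x_i\Zop_i,\qquad \pi_\bg(p^\mu)|m\rangle=(t\omega^m)^\mu|m\rangle .
\end{equation}
Its classical variables are
\begin{equation}
Y_i=x_i^{N_i},\qquad s=t|_{P^*}\in\T^* .
\end{equation}

\subsection{Examples}\label{examples}

The chain of \cite{PS1} has the Lax matrices
\[
\ell_k(\lambda)=\begin{pmatrix}1+\kappa\mathbf{u}_k\mathbf{w}_k/\lambda&-\varepsilon^{1/2}\mathbf{u}_k/\lambda\\ \mathbf{w}_k&0\end{pmatrix},
\qquad \mathbf{u}_k\mathbf{w}_k=\varepsilon\,\mathbf{w}_k\mathbf{u}_k,
\]
with $\varepsilon=e^{2\pi i/N}$ and $1\leq k\leq M$. Put $\omega=\varepsilon^{-1}$, $p_k=\kappa\mathbf{u}_k\mathbf{w}_k$ and $X_k=\varepsilon^{-1/2}\kappa^{-1}\mathbf{u}_k\mathbf{u}_{k+1}^{-1}$, with indices modulo $M$. Then $\varepsilon^{1/2}\mathbf{u}_k\mathbf{w}_{k+1}=\omega^{-1}X_kp_{k+1}$, and the coefficient of $\lambda^{-j}$ in $\tr\ell_1\cdots\ell_M$ is
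\[
\sum_{|S|=j}\ \prod_{k\notin S,\ k+1\in S}(1-\omega^{-1}X_k)\ \prod_{k\in S}p_k .
\]
The product $p_1\cdots p_M$ commutes with all $X_k$ and $p_k$. On each of its eigenspaces it can be normalized to $1$ by rescaling $\lambda$, and we obtain (\ref{H}) for the closed chain of type $A_{M-1}$. In the same way
\[
\mathbf{b}(\lambda)=-\varepsilon^{1/2}\lambda^{-1}\,(\ell_1\cdots\ell_{M-1})_{11}\,\mathbf{u}_M
\]
is, up to the factor $\mathbf{u}_M$, a generating function of the Hamiltonians of the open chain of type $A_{M-2}$.

For the open chain of type $G_2$, with $\alpha_1$ short, (\ref{H}) gives
\begin{align*}
H_1={}&p^{2\alpha_1+\alpha_2}+(1-q^{-1}X_1)(p^{\alpha_1+\alpha_2}+p^{-2\alpha_1-\alpha_2})\\
&+(1-q^{-3}X_2)(p^{\alpha_1}+p^{-\alpha_1-\alpha_2})+1-(1+q^{-1})X_1\\
&+(1-q^{-1}X_1)(1-q^{-2}X_1)\,p^{-\alpha_1}.
\end{align*}

\section{Isospectrality}

\subsection{Classical counterpart}

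Let $T_j(Y,s)$ be the Hamiltonians (\ref{H}) for the roots $\alpha_i^*$, $i\in I$, and $q=1$, with $X,p$ renamed as $Y,s$. In the closed case this makes sense because $\theta^*$ is a dominant root of $R^*$. We regard $T_j$ also as a central element of $\A_\omega$, by substituting $Y_i=X_i^{N_i}$ and $s^\mu=p^\mu$.

\begin{prop}\label{prop-frob}
There are polynomials $\F_j$ such that
\begin{equation}\label{functional}
\F_j(H_1,\dots,H_r;\zeta)=T_j,\qquad j=1,\dots,r .
\end{equation}
The algebra $\Ham_\omega$ is a free module over $\C[\zeta,T_1,\dots,T_r]$, with the basis $H^\lambda$, $0\leq\lambda_j<N_j$ for $1\leq j\leq r$.
\end{prop}

\begin{proof}
For $\mu\in P^*$ the number $\mu_i/N_i$ is the pairing of $\mu$ with the coroot of $\alpha_i^*$. Since $(X;\omega_i)_{kN_i}=(1-X^{N_i})^k$, formulas (\ref{two-maps}) give
\[
\gamma(Y_i)=Y_i\,p^{\alpha_i^*},\qquad \varphi(p^\mu)=\prod_{i\in I}(1-Y_i)^{\mu_i/N_i}\,p^\mu .
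\]
Also $\gamma$ fixes $p^\mu$ and $\varphi$ fixes $Y_i$. These are the maps (\ref{two-maps}) for $R^*$ at $q=1$. Proposition \ref{prop-inv} for that system shows that $T_j\in\Ham_\omega$, and Proposition \ref{prop-alg} gives (\ref{functional}).

Further, $T_j$ is monic with top weight $N_j\varpi_j$. The products $T_1^{k_1}\cdots T_r^{k_r}H^\lambda$ with $0\leq\lambda_j<N_j$ are therefore monic, and their top weights run once through the dominant weights. By Proposition \ref{prop-alg} they form a $\C[\zeta]$-basis.
\end{proof}

The subtractions in the proof of Proposition \ref{prop-alg} compute $\F_j$ in finitely many steps. For the open chain one may simply put $X=0$: then $\F_j$ expresses the fundamental character $\chi_j^*$ of $R^*$ through $\chi_1,\dots,\chi_r$. For the closed chain of type $A_1$, (\ref{functional}) is a form of the Chambers relation of the Hofstadter model, cf.\ \cite{HKT}. At $N=2$ it reads $H_1^2-2+2\zeta=T_1$.

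\subsection{Classical Lax matrix of the open chain}

Let $G^*$ be the simply connected complex group with root system $R^*$, maximal torus $\T^*$ and Borel subgroups $B_\pm=\T^*U_\pm$. Let $e_i(a)$ and $f_i(b)$ be the upper and lower unipotent matrices of its $i$-th subgroup $SL_2$. Choose $a_i,b_i$ with $a_ib_i=-Y_i$ and put
\begin{equation}\label{Lax}
L=f_1(b_1)\cdots f_r(b_r)\,e_1(a_1)\cdots e_r(a_r)\,s=L_1\cdots L_r\,s,
\end{equation}
where $L_i=f_i(b_i)e_i(a_i)$. Another choice of $a_i,b_i$ conjugates $L$ by an element of $\T^*$. Expanding the exponentials and comparing with (\ref{H}) we get
\begin{equation}
T_j(Y,s)=\chi_j^*(L).
\end{equation}
The \emph{spectral point} $z\in\T^*$ is defined, up to $W$, by $\chi_j^*(z)=T_j$. It is conjugate to the semisimple part of $L$.

\begin{prop}\label{prop-lax}
Let all $Y_i\neq0$. Then
\begin{itemize}
\item[a)] every Borel subgroup containing $L$ is opposite to both $B_+$ and $B_-$;
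\item[b)] the differentials of $T_1,\dots,T_r$ are independent at $(Y,s)$.
\end{itemize}
\end{prop}

\begin{proof}
a) Let $\sigma_i$ be the simple reflections. As $b_i\neq0$, we have $L_i\in B_+\sigma_iB_+$. Right multiplication by $L_i$ takes an element of a Bruhat cell $B_+\sigma B_+$ to the cell of $\sigma\sigma_i$ or of $\sigma$, the latter being possible only if $\sigma\sigma_i<\sigma$.

Let $L\in g^{-1}B_+g$ and $g\in B_+\sigma B_+$. Then $gL$ lies in the same cell as $g$. A nonempty product of distinct simple reflections is not $1$, so the cell does not change at any of the $r$ steps. Hence $\sigma\sigma_i<\sigma$ for all $i$, and $\sigma$ is the longest element. The argument for $B_-$ is the same and uses $a_i\neq0$.

b) The Borel subgroups containing $L$ form a nonempty projective variety. By a) it lies in an affine cell, so it is finite. This has two consequences. First, an element contained in finitely many Borel subgroups is regular, and the differentials of the fundamental characters of $G^*$ are independent at it \cite[Theorems 1.1 and 1.5]{Steinberg}. Second, $\Ad L$ fixes no nonzero $\xi\in\operatorname{Lie}U_\pm$. Indeed, $\exp(\C\xi)$ would fix each of these Borel subgroups, whereas $U_\pm$ acts freely on the Borel subgroups opposite to $B_\pm$.

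Suppose that $\chi$ is a nonzero linear combination of the $\chi_j^*$ and that $\chi(L)$ has a critical point at $(Y,s)$. Let $M_i$ be generated by $\T^*$ and the $i$-th $SL_2$. Elements of $M_i$ near $L_i$ have the form $f_i(b)e_i(a)h$ with $h\in\T^*$, and moving $h$ to the right restores the form (\ref{Lax}). So $\chi(L_1\cdots L_rs)$ is stationary under variations of $L_i$ in $M_i$.

For $1\leq i\leq r+1$ define $\xi_i\in\operatorname{Lie}G^*$, using the Killing form, by
\[
(\xi_i,\eta)=\frac{d}{d\epsilon}\,\chi(e^{\epsilon\eta}L_i\cdots L_r\,s\,L_1\cdots L_{i-1})\Big|_{\epsilon=0}.
\]
Then $\xi_{i+1}=\Ad(L_i^{-1})\xi_i$ and $\xi_1=\Ad(s^{-1})\xi_{r+1}$. For $i\leq r$ stationarity means that $\xi_i$ is orthogonal to $\operatorname{Lie}M_i$. Thus $\xi_i=\xi_i^++\xi_i^-$, where $\xi_i^\pm$ lies in the sum of the root spaces of $U_\pm$ other than that of $\pm\alpha_i^*$. Both sums are stable under $M_i$, so $\Ad(L_i^{-1})\xi_i^\pm$ is the component of $\xi_{i+1}$ in $\operatorname{Lie}U_\pm$. Going once around the chain we find that $\Ad L$ fixes $\xi_1^\pm$. By the second consequence $\xi_1=0$, which contradicts the first.
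\end{proof}

\subsection{Spectrum}

We return to both kinds of chains. In a background $\bg$ the elements $\zeta$ and $T_j$ are numbers. The algebra
\begin{equation}
\B_\bg=\C[\eta_1,\dots,\eta_r]\big/\bigl(\F_j(\eta;\zeta)-T_j\bigr)_{j=1}^r
\end{equation}
has dimension $D$ by Proposition \ref{prop-frob}, and it acts on $\V$ by $\eta_j\mapsto\pi_\bg(H_j)$. The multiplicity of a solution of $\F_j(\eta;\zeta)=T_j$ is the dimension of the corresponding local factor of $\B_\bg$.

\begin{prop}\label{prop-spectrum}
Let $\bg$ be any background.
\begin{itemize}
\item[a)] The joint eigenvalues of the $\pi_\bg(H_j)$ are exactly the solutions of $\F_j(\eta;\zeta)=T_j$. Their algebraic multiplicities are the multiplicities of these solutions.
\item[b)] Suppose that the differentials of the $T_j$, at fixed $\zeta$, are independent at $\bg$. Then $\V\simeq\B_\bg$ as a $\B_\bg$-module, and every joint eigenspace is a line. Two such backgrounds with equal $\zeta$ and $T_j$ have simultaneously similar Hamiltonians.
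\item[c)] For the open chain, b) always applies. The joint eigenvalues are $(\chi_j(y))_{j=1}^r$, where $y\in\T$ restricts to $z$. The algebraic multiplicity is the ratio $|W_z|/|W_y|$ of the orders of the stabilizers.
\end{itemize}
\end{prop}

\begin{proof}
a) We allow the $x_i$ in (\ref{rep}) to vanish, and show that any $h\in\Ham_\omega$ has the same characteristic polynomial on $\V$ and on $\B_\bg$. By Proposition \ref{prop-frob} both polynomials are regular functions on $\C^I\times\T$. It is enough to compare them on a nonempty open set.

At $x=0$ the Hamiltonians are diagonal, with eigenvalues $\chi_j(t\omega^m)$. If $s$ has trivial stabilizer in $W$, no two of the points $t\omega^m$ are $W$-conjugate. Then there are $D$ different joint eigenvalues, and this remains true nearby. Each of them is a character of the $D$-dimensional algebra $\B_\bg$. So $\B_\bg\simeq\C^D\simeq\V$ there, as required.

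b) Fix $\zeta$, and let $O$ be the ring of formal power series at $\bg$ in the $2r$ remaining coordinates. The ring $O[\eta]/(\F_j-T_j)$ is finite and free over $O$. It is a product of complete local rings of dimension $2r$, one for each solution. These rings are regular, because the $T_j$ can be included among the coordinates and then eliminated.

The module $O\otimes\V$ splits accordingly. Each summand is free over $O$, so it has depth $2r$. By the Auslander--Buchsbaum formula \cite[Theorem 19.9]{Eisenbud} it is free over its regular local ring. Reducing modulo the maximal ideal of $O$, we see that each generalized eigenspace in $\V$ is free over its local factor of $\B_\bg$. By a) its rank is one. A finite dimensional local complete intersection has a one dimensional socle \cite[Chapter 21]{Eisenbud}, and this socle is the eigenspace.

c) The condition of b) holds by Proposition \ref{prop-lax}. If $y$ restricts to $z$, the pair $(0,y)$ has the same $T_j$ as $\bg$. By the proof of a), the spectrum with repetitions is $\chi_j(y\omega^m)$, $m\in\Sigma$. The points $y\omega^m$ conjugate to $y$ form the orbit $W_zy$.
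\end{proof}

\section{Modified $Q$-operators}

\subsection{Quantum B\"acklund transformation}

Let $\bg=(x,t)$ be a background of an open or closed chain with all $Y_i\neq1$. Choose $\delta_i$ on the Fermat curves $x_i^{N_i}+\delta_i^{N_i}=1$, and define a new background $\bg'=(x',t')$ by
\begin{equation}\label{step}
(t')^\mu=t^\mu\prod_{i\in I}\delta_i^{-\mu_i},\qquad x_i'=x_i\,(t')^{\alpha_i}.
\end{equation}
The cyclic dilogarithms \cite{BB}
\begin{equation}\label{w}
w_i(k)=\prod_{j=1}^k\frac{x_i}{1-\delta_i\omega_i^j}
\end{equation}
have period $N_i$ in $k$. The modified $Q$-operator is $\Q=\Wop\Gop$, where
\begin{equation}\label{Q}
\Wop=\prod_{i\in I}\sum_{k=0}^{N_i-1}w_i(k)\Zop_i^k,\qquad \Gop|m\rangle=\omega^{(m,m)/2}|m\rangle .
\end{equation}

\begin{prop}\label{prop-Q}
$\Q$ is invertible, and
\begin{equation}\label{HQ}
\pi_\bg(H_j)\,\Q=\Q\,\pi_{\bg'}(H_j).
\end{equation}
\end{prop}

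\begin{proof}
Put $W_i(Z)=\sum_{k=0}^{N_i-1}w_i(k)Z^k$. For $Z^{N_i}=1$, (\ref{w}) gives
\[
\delta_iW_i(\omega_iZ)=(1-x_iZ)\,W_i(Z).
\]
Here $\delta_i\neq0$ and $1-x_iZ\neq0$. So if $W_i$ vanished at one $N_i$-th root of unity, it would vanish at all of them, contrary to $w_i(0)=1$. Hence $\Q$ is invertible.

Iterating the same relation gives $W_i(\omega_i^kZ)=\delta_i^{-k}(x_iZ;\omega_i)_kW_i(Z)$ for $k\in\Z$. Also $\Gop\Zop_i\Gop^{-1}|m\rangle=\omega_i\,\omega^{(\alpha_i,m)}\Zop_i|m\rangle$. These formulas show, on generators, that for all $h\in\A_\omega$
\[
\pi_{(x,t)}(h)\,\Wop=\Wop\,\pi_{(x,t')}(\varphi(h)),\qquad
\pi_{(x,t')}(\gamma(h))\,\Gop=\Gop\,\pi_{(x',t')}(h).
\]
Now apply Proposition \ref{prop-inv}.
\end{proof}

\subsection{Tau functions}

For the rest of this section the chain is open. On the classical variables, (\ref{step}) acts by
\begin{equation}\label{cl-step}
(s')^{\varpi_i^*}=\frac{s^{\varpi_i^*}}{1-Y_i},\qquad Y_i'=Y_i\,(s')^{\alpha_i^*}.
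\end{equation}
We mark the $n$-th iterate by the superscript $(n)$.

Let $\Delta_j(g)$ be the diagonal matrix element of $g\in G^*$ at the highest vector of the $j$-th fundamental representation. For $u_\pm\in U_\pm$ and $h\in\T^*$ one has $\Delta_j(u_-g\,h\,u_+)=h^{\varpi_j^*}\Delta_j(g)$. The tau functions are
\begin{equation}
\tau_j(n)=\Delta_j(L^{-n}),\qquad n\geq-1 .
\end{equation}
We call a background \emph{admissible} if $|z^{\alpha^*}|\neq1$ for all $\alpha\in R$ and no $\tau_j(n)$ vanishes. In this case we choose $z$ in its $W$-orbit so that $|z^{\alpha_i^*}|<1$ for all $i$. Write $\alpha_i^*=\sum_jc_{ji}\varpi_j^*$.

\begin{prop}\label{prop-tau}
a) For an admissible background (\ref{cl-step}) can be iterated indefinitely, and
\begin{equation}\label{solution}
(s^{(n)})^{\varpi_j^*}=\frac{\tau_j(n-1)}{\tau_j(n)},\qquad
Y_i^{(n)}=Y_i\prod_j\tau_j(n)^{-c_{ji}} .
\end{equation}
As $n\to\infty$, $s^{(n)}\to z$ and $Y_i^{(n)}=O(|z^{\alpha_i^*}|^n)$.

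b) The admissible backgrounds form an open set whose complement has measure zero.

c) Every background with $Y_i<0$ and $s^{\alpha_i^*}>0$ for all $i$ is admissible.
\end{prop}

\begin{proof}
a) Suppose that all $Y_i\neq1$. In $SL_2$, with $k=1+ab$,
\[
f(b)\,e(a)=e(a/k)\operatorname{diag}(k^{-1},k)\,f(b/k).
\]
Apply this to each $L_i$, where $k=k_i=1-Y_i$, and collect the torus factors in the middle. We get $L=u\,s'\,l$ with $u=\prod_ie_i(a_i')$, $l=\prod_if_i(b_i')$ and
\[
a_i'=\frac{a_i}{k_i}\prod_{j<i}k_j^{-c_{ji}},\qquad b_i'=\frac{b_i}{k_i}\,s^{\alpha_i^*}\prod_{j>i}k_j^{-c_{ji}} .
\]
Thus $a_i'b_i'=-Y_i'$, and $L'=l\,u\,s'$ is a Lax matrix for $(Y',s')$. The factorization also gives $\Delta_j(L^{-1})=(1-Y_j)s^{-\varpi_j^*}$. By continuity this holds for all $Y$.

Suppose $n$ steps have been made, with $L^{(k)}=u_ks^{(k+1)}l_k$ for $k<n$. Then
\[
L^{n+1}=(u_0s^{(1)})\cdots(u_{n-1}s^{(n)})\;L^{(n)}\;l_{n-1}\cdots l_0,
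\]
and therefore
\begin{equation}\label{tau-step}
\tau_j(n+1)=(1-Y_j^{(n)})\,(s^{(n)})^{-\varpi_j^*}\prod_{k=1}^n(s^{(k)})^{-\varpi_j^*}.
\end{equation}
So the next step is possible exactly when all $\tau_j(n+1)\neq0$, and then $\tau_j(n+1)=\prod_{k=1}^{n+1}(s^{(k)})^{-\varpi_j^*}$. Together with (\ref{cl-step}) and $\tau_j(-1)=s^{\varpi_j^*}$ this proves (\ref{solution}).

Since $z$ is regular, $L=gzg^{-1}$ for some $g$. Hence $\tau_j(n)$ is a linear combination of the exponentials $z^{-n\mu}$, where $\mu$ runs over the weights of the $j$-th fundamental representation. The highest weight dominates:
\begin{equation}\label{asympt}
\tau_j(n)=z^{-n\varpi_j^*}\bigl(\Delta_j(g)\Delta_j(g^{-1})+o(1)\bigr).
\end{equation}
The Borel subgroups $gB_\pm g^{-1}$ contain $L$. By Proposition \ref{prop-lax} they are opposite to $B_\mp$, which means that $g$ and $g^{-1}$ lie in $B_-B_+$. So the constant in (\ref{asympt}) is nonzero. Substitution into (\ref{solution}) completes a).

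b) Near an admissible background $z$ and $g$ can be chosen continuously, and (\ref{asympt}) is uniform. Only finitely many of the conditions $\tau_j(n)\neq0$ then remain, so the set is open. Each $\tau_j(n)$ is polynomial in $Y$ and $s^{\pm1}$, and equals $s^{-n\varpi_j^*}$ at $Y=0$. Its zeros therefore have measure zero. The values of $(T_1,\dots,T_r)$ for which some $|z^{\alpha^*}|=1$ have measure zero. By Proposition \ref{prop-lax}b), so has their preimage.

c) Multiplying $s$ by a central element of $G^*$, we may assume that all $s^\mu$ are positive. The map (\ref{cl-step}) preserves the signs, so the trajectory is infinite and no tau function vanishes. The numbers $(s^{(n)})^{-\varpi_j^*}$ increase with $n$. They are bounded, because their product $\tau_j(n)$ grows at most exponentially. Hence $s^{(n)}$ tends to a positive point and $Y^{(n)}\to0$. As the $T_j$ are conserved, this point is a spectral point $z$. From $Y_i^{(n+1)}/Y_i^{(n)}\to z^{\alpha_i^*}$ we get $z^{\alpha_i^*}\leq1$.

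Suppose that $S=\{i:z^{\alpha_i^*}=1\}$ is not empty. Let $\beta=\sum_{i\in S}k_i\alpha_i^*=\sum_j\beta_j\varpi_j^*$ be the sum of the positive roots of the subsystem spanned by $S$. Then $k_i>0$, and $\beta_j=2$ for $j\in S$. The product $\Pi_n=\prod_{i\in S}|Y_i^{(n)}|^{k_i}$ satisfies
\[
\frac{\Pi_n}{\Pi_{n-1}}=(s^{(n)})^\beta=\prod_j\prod_{l\geq n}(1-Y_j^{(l)})^{\beta_j}\geq\prod_{j\notin S}\prod_{l\geq n}(1-Y_j^{(l)})^{\beta_j}.
\]
For $j\notin S$ the $Y_j^{(l)}$ decay exponentially, so the product of the right sides over $n$ converges to a positive number. This contradicts $\Pi_n\to0$.
\end{proof}

The homogeneous chain of Section \ref{examples} has $Y_i=-\kappa^{-N}$ and $s^{\alpha_i^*}=1$. So c) applies to it for all $\kappa^N>0$.

\subsection{Eigenvectors as products of $\Q$-operators}

Let $\bg$ be admissible, and iterate (\ref{step}). By (\ref{cl-step}) and (\ref{solution}) the parameters of the $n$-th step satisfy
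\begin{equation}\label{delta}
\bigl(\delta_i^{(n)}\bigr)^{N_i}=1-Y_i^{(n)}=\frac{\tau_i(n+1)\,\tau_i(n-1)}{\tau_i(n)^2}.
\end{equation}
Choose the roots in any way such that $\delta_i^{(n)}\to1$. Let $w_i^{(n)}$ and $\Q^{(n)}=\Wop^{(n)}\Gop$ be given by (\ref{w}) and (\ref{Q}) for the $n$-th step.

\begin{prop}[main result]\label{prop-main}
Consider the open chain for any $R$ and any $N\geq2$.

a) For an admissible background, $t^{(n)}$ tends to a point $y\in\T$ which restricts to $z$, and $\rho=\max_i|y^{\alpha_i}|<1$. The limit
\begin{equation}\label{Psi}
\Psi=\lim_{n\to\infty}\Q^{(0)}\Q^{(1)}\cdots\Q^{(n-1)}\,\Gop^{-n}
\end{equation}
exists, with error $O(\rho^n)$. The matrix $\Psi$ is invertible, and
\begin{equation}\label{eigen}
\pi_\bg(H_j)\,\Psi|m\rangle=\chi_j(y\omega^m)\,\Psi|m\rangle,\qquad m\in\Sigma .
\end{equation}
These $D$ joint eigenvalues are different. In components, with $m_n=m$ and $n$ running through multiples of $N$,
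\begin{equation}\label{fermionic}
\langle m_0|\Psi|m\rangle=\lim_{n\to\infty}\sum_{m_1,\dots,m_{n-1}\in\Sigma}\ \prod_{k=1}^{n}\omega^{(m_k,m_k)/2}\prod_{i=1}^rw_i^{(k-1)}(m_{k-1}^i-m_k^i).
\end{equation}

b) For any other background, every joint eigenspace is a limit of lines $\C\,\Psi|m\rangle$ of admissible backgrounds.
\end{prop}

\begin{proof}
a) By (\ref{delta}), $\delta_i^{(n)}-1=O(Y_i^{(n)})$, which is summable by Proposition \ref{prop-tau}. So (\ref{step}) shows that $t^{(n)}$ converges to a point $y$, and $y|_{P^*}=\lim s^{(n)}=z$. Since $|y^{\alpha_i}|^{N_i}=|z^{\alpha_i^*}|$, we have $\rho<1$ and $x_i^{(n)}=O(\rho^n)$.

For $0<k<N_i$ the denominators in $w_i^{(n)}(k)$ tend to the nonzero numbers $1-\omega_i^j$, $1\leq j\leq k$. Hence $\Wop^{(n)}=1+O(\rho^n)$. The $n$-th term of (\ref{Psi}) is
\[
\Psi_n=\Wop^{(0)}\,\bigl(\Gop\Wop^{(1)}\Gop^{-1}\bigr)\cdots\bigl(\Gop^{n-1}\Wop^{(n-1)}\Gop^{1-n}\bigr).
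\]
As $\Gop$ is unitary, the $k$-th factor is $1+O(\rho^k)$. All factors are invertible by Proposition \ref{prop-Q}. Therefore both $\Psi_n$ and $\Psi_n^{-1}$ converge, with error $O(\rho^n)$.

Applying (\ref{HQ}) $n$ times we obtain
\[
\pi_\bg(H_j)\,\Psi_n=\Psi_n\,\Gop^n\,\pi_{\bg^{(n)}}(H_j)\,\Gop^{-n}.
\]
The matrix $\pi_{\bg^{(n)}}(H_j)$ tends to the diagonal matrix with entries $\chi_j(y\omega^m)$, which commutes with $\Gop$. This gives (\ref{eigen}). The eigenvalues are different because $W_z$ is trivial. Formula (\ref{fermionic}) is (\ref{Psi}) written out, since $\Gop^N=1$.

b) Fix a joint eigenvalue $\eta$ for $\bg$, and a linear combination $h$ of the $H_j$ which separates the joint eigenvalues for $\bg$. By Proposition \ref{prop-tau}b) there are admissible backgrounds tending to $\bg$. For each of them choose a column of $\Psi$, so that the eigenvalues of $h$ on these columns tend to $h(\eta)$, and normalize it to unit length. Every limit point of these vectors is a joint eigenvector for $\bg$ with eigenvalue $\eta$. By Proposition \ref{prop-spectrum}c) that eigenspace is a line, so the lines converge to it.
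\end{proof}

\section{Discussion}

In \cite{PS1} the B\"acklund transformations end at a background where a tau function vanishes, and the product of $\Q$-operators degenerates to a projector. The trajectory used here tends to $x=0$ instead. The product stays invertible and gives all eigenvectors at once, with the rows of $\Psi^{-1}$ as the dual basis. The operator (\ref{Q}) needs neither a spectral parameter nor an auxiliary $2\times2$ Lax matrix, and this is why it exists for every root system. By Section \ref{examples}, in type $A$ formula (\ref{fermionic}) gives the eigenvectors of $\mathbf{b}(\lambda)$ for the inhomogeneous chain.

Two questions remain open. The first is whether a finite factorized formula, like those of \cite{PS2,Iorgov,IRST}, exists for the exceptional types. The second concerns the closed chains. For them we have obtained the spectral equations and the modified $\Q$-operators, but not the eigenvectors. The number $\zeta\neq0$ is conserved by (\ref{step}), so a trajectory of a closed chain cannot tend to $x=0$. In type $A$ the eigenbasis of the open chain separates the variables of the closed one, and it would be interesting to know what replaces this in general.

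\begin{thebibliography}{99}

\bibitem{PS1}
S. Pakuliak and S. Sergeev, ``Relativistic Toda chain at root of unity'', arXiv:nlin/0101024.

\bibitem{PS2}
S. Pakuliak and S. Sergeev, ``Quantum relativistic Toda chain at root of unity: isospectrality, modified Q-operator and functional Bethe ansatz'', arXiv:nlin/0205037.

\bibitem{BBR}
V. Bazhanov, A. Bobenko and N. Reshetikhin, ``Quantum discrete sine-Gordon model at roots of 1: integrable quantum system on the integrable classical background'', {\em Commun. Math. Phys.} {\bf 175} (1996) 377--400.

\bibitem{KS}
V. B. Kuznetsov and E. K. Sklyanin, ``On B\"acklund transformations for many-body systems'', {\em J. Phys. A} {\bf 31} (1998) 2241--2251.

\bibitem{Iorgov}
N. Iorgov, ``Eigenvectors of open Bazhanov--Stroganov quantum chain'', {\em SIGMA} {\bf 2} (2006) 019.

\bibitem{GIPS}
G. von Gehlen, N. Iorgov, S. Pakuliak and V. Shadura, ``Baxter--Bazhanov--Stroganov model: separation of variables and Baxter equation'', arXiv:nlin/0603028.

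\bibitem{IRST}
N. Iorgov, V. Roubtsov, V. Shadura and Yu. Tykhyy, ``Relativistic Toda chain with boundary interaction at root of unity'', {\em SIGMA} {\bf 3} (2007) 013.

\bibitem{GN}
N. Grosjean and G. Niccoli, ``The $\tau_2$-model and the chiral Potts model revisited: completeness of Bethe equations from Sklyanin's SOV method'', arXiv:1205.4614.

\bibitem{IKTY}
R. Inoue, A. Kuniba, Y. Terashima and J. Yagi, ``Quantized six-vertex model at roots of unity: Frobenius property and free-parafermion spectra'', arXiv:2609.27740.

\bibitem{Etingof}
P. Etingof, ``Whittaker functions on quantum groups and $q$-deformed Toda operators'', arXiv:math/9901053.

\bibitem{Sev}
A. Sevostyanov, ``Quantum deformation of Whittaker modules and the Toda lattice'', {\em Duke Math. J.} {\bf 105} (2000) 211--238.

\bibitem{FFJMM}
B. Feigin, E. Feigin, M. Jimbo, T. Miwa and E. Mukhin, ``Fermionic formulas for eigenfunctions of the difference Toda Hamiltonian'', {\em Lett. Math. Phys.} {\bf 88} (2009) 39--77.

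\bibitem{DK}
P. Di Francesco and R. Kedem, ``Macdonald duality and the proof of the quantum Q-system conjecture'', arXiv:2112.09798.

\bibitem{HKKR}
T. Hoffmann, J. Kellendonk, N. Kutz and N. Reshetikhin, ``Factorization dynamics and Coxeter--Toda lattices'', {\em Commun. Math. Phys.} {\bf 212} (2000) 297--321.

\bibitem{Lusztig}
G. Lusztig, ``Introduction to Quantum Groups'', Birkh\"auser, Boston, 1993.

\bibitem{Kashiwara}
M. Kashiwara, ``On level-zero representations of quantized affine algebras'', {\em Duke Math. J.} {\bf 112} (2002) 117--175.

\bibitem{GR}
G. Gasper and M. Rahman, ``Basic Hypergeometric Series'', 2nd ed., Cambridge University Press, 2004.

\bibitem{HKT}
Y. Hatsuda, H. Katsura and Y. Tachikawa, ``Hofstadter's butterfly in quantum geometry'', arXiv:1606.01894.

\bibitem{Steinberg}
R. Steinberg, ``Regular elements of semisimple algebraic groups'', {\em Publ. Math. IH\'ES} {\bf 25} (1965) 49--80.

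\bibitem{Eisenbud}
D. Eisenbud, ``Commutative Algebra with a View Toward Algebraic Geometry'', Springer, New York, 1995.

\end{thebibliography}

\end{document}
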